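\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\def\bM{{\mathbb M}}
\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IF{{\mathbb F}}
\def\IL{{\mathbb L}}
\def\cR{{\mathcal R}}
\def\cO{{\mathcal O}}
\def\cQ{{\mathcal Q}}
\def\cZ{{\mathcal Z}}
\def\eps{\varepsilon}

\begin{document}
\openup 1\jot

\title[Preservers of Ky-Fan parallel pairs: a short proof]
{Linear preservers of parallel pairs for the\\ Ky-Fan $k$-norm: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuzma, Li, Poon and Singla determined the linear bijections of real or complex $n\times n$ matrices that preserve parallel pairs for the Ky-Fan $k$-norm, $1<k\le n$. A short proof of their result is given, including the exceptional real case $(k,n)=(2,4)$. It rests on a direct description of rank-one matrices in terms of parallelism, and it also applies to rectangular matrices.
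\end{abstract}

\maketitle

\section{Introduction}

Let $\IF$ be $\IC$ or $\IR$. Vectors $x,y$ of a normed space over $\IF$ form a \emph{parallel pair}, written $x\parallel y$, when some $\mu\in\IF$ of modulus one gives $\|x+\mu y\|=\|x\|+\|y\|$. A linear map $T$ \emph{preserves parallel pairs} if $x\parallel y$ implies $T(x)\parallel T(y)$. The reverse implication is not assumed. Multiples of isometries have this property, and one asks whether any other linear bijection does.

Write $s_1(A)\ge\dots\ge s_n(A)$ for the singular values of a matrix $A$ in the space $\bM_n(\IF)$ of $n\times n$ matrices. Its Ky-Fan $k$-norm is $s_1(A)+\dots+s_k(A)$. For $k=1$ the preservers of parallel pairs were found by Li, Tsai, Wang and Wong \cite{LTWW}, who later treated $C^*$-algebras \cite{LTWW2}. General real normed spaces are studied in \cite{MMPS}. For $1<k\le n$ the problem was solved by Kuzma, Li, Poon and Singla \cite[Theorems 2.1 and 3.1]{KLPS}. Unless $\IF=\IR$ and $(k,n)=(2,4)$, every bijective linear preserver is given by
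\begin{equation}\label{standard}
X\mapsto \gamma UXV\qquad\hbox{or}\qquad X\mapsto\gamma UX^tV,
\end{equation}
with $\gamma>0$ and $U,V\in\bM_n(\IF)$ unitary. (Over $\IR$, unitary means orthogonal.)

For $k<n$, the proof in \cite{KLPS} describes all matrices parallel to a given one and estimates the dimension of their span. From this it deduces, by separate arguments for the two fields, that a normalized preserver maps a certain cone onto itself. Rank-one matrices are then located on the boundary of the cone by means of two-sided perturbations \cite[Lemma 2.13]{KLPS}. The case $k=n$ has a different proof, through singular matrices and a theorem of Dieudonn\'e.

We keep the idea of two-sided perturbations, but express it by parallelism alone: given $A$, we ask which $B$ satisfy $(A+\eps B)\parallel(A-\eps B)$ for all small $\eps>0$. Every linear preserver respects this condition, so the spans and the cone are not needed. Over $\IC$, the matrices $A$ for which $B$ must be a multiple of $A$ are exactly those of rank one, whether or not $k=n$. Over $\IR$, multiples of orthogonal matrices appear as well when $k<n$, and one comparison of dimensions separates the two kinds unless $n=4$.

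Beyond textbook facts we quote a single result, the classical description of rank-one preservers, which \cite{KLPS} uses too. We use no lemma of \cite{KLPS} and no classification of isometries. Complex matrices are treated in Section \ref{section2} and real ones in Section \ref{section3}. Section \ref{section4} contains the extension to rectangular matrices. Throughout, $1<k\le n$ and $\|\cdot\|$ is the Ky-Fan $k$-norm.

\section{Results on complex matrices}\label{section2}

Our goal here is the complex case of the theorem of Kuzma, Li, Poon and Singla.

\begin{theorem}\label{complex}
Let $1<k\le n$. Every linear bijection $T$ of $\bM_n(\IC)$ preserving parallel pairs for the Ky-Fan $k$-norm has one of the forms \eqref{standard}. In particular, it is a positive multiple of an isometry.
\end{theorem}

Since $A\parallel B$ means that some pair $(A,\mu B)$ with $|\mu|=1$ gives equality in the triangle inequality, we also recover \cite[Corollary 2.2]{KLPS}.

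\begin{corollary}\label{cor}
The same conclusion holds for linear bijections preserving the pairs $(A,B)$ with $\|A+B\|=\|A\|+\|B\|$.
\end{corollary}

The auxiliary results of this section are proved for both fields, and $\bM_n$ stands for $\bM_n(\IF)$. We write $|x|$ for the Euclidean norm, $e_1,\dots,e_n$ for the standard basis, $E_{ij}=e_ie_j^*$, and `psd' for positive semidefinite. The first lemma is a weak form of a known equality condition; compare \cite{Li} and \cite[Proposition 2.3]{KLPS}.

\begin{lemma}\label{equality}
Suppose $\|X+Y\|=\|X\|+\|Y\|$ and $X+Y=\diag(c_1,\dots,c_n)$ with $c_1\ge\dots\ge c_n\ge0$. Then the leading $k\times k$ submatrices $P$ of $X$ and $Q$ of $Y$ are psd, and $s_j(P)=s_j(X)$, $s_j(Q)=s_j(Y)$ for $j\le k$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $P=\sum_{j=1}^k s_j(P)u_jv_j^*$. Passing to a submatrix does not increase any singular value, so
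$$\re\tr P=\sum_{j=1}^k s_j(P)\re(v_j^*u_j)\le\sum_{j=1}^k s_j(P)\le\sum_{j=1}^k s_j(X)=\|X\|.$$
The same holds for $Q$ and $Y$. As $\re\tr P+\re\tr Q=c_1+\dots+c_k=\|X\|+\|Y\|$, all these inequalities are equalities. Hence $s_j(P)=s_j(X)$ for $j\le k$, and $u_j=v_j$ whenever $s_j(P)>0$, so $P$ is psd. The argument for $Q$ is identical.
\end{proof}

We will use the following theorem of Westwick \cite{Westwick}, valid over any field and due to Marcus and Moyls \cite{MM} over $\IC$.
\begin{quote}
\it A linear bijection of the space of $m\times n$ matrices that sends rank-one matrices to rank-one matrices has the form $X\mapsto MXN$, or $m=n$ and it has the form $X\mapsto MX^tN$, where $M$ and $N$ are invertible.
\end{quote}
It gives the next lemma, which plays the role of \cite[Lemma 2.4]{KLPS}.

\begin{lemma}\label{finish}
Let $T$ be a linear bijection of $\bM_n$ preserving parallel pairs. If $T^{-1}$ sends rank-one matrices to rank-one matrices, then $T$ has one of the forms \eqref{standard}.
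\end{lemma}

\begin{proof}
The map $T^{-1}$, and therefore $T$, has one of the two forms just quoted. Transposition is an isometry, so we may assume $T(X)=MXN$. It is enough to show that $M$ is a multiple of a unitary matrix, since this can then be applied to the preserver $X\mapsto T(X^t)^t=N^tXM^t$. Let $N=U_1DV_1$ be a singular value decomposition. Then $X\mapsto T(XU_1^*)V_1^*=MXD$ preserves parallel pairs.

For $x,y\in\IF^n$ and $|\mu|=1$, let $G$ be the $2\times2$ Gram matrix of $x$ and $\mu y$. Since $k\ge2$,
$$\|xe_1^*+\mu ye_2^*\|^2=\tr G+2\sqrt{\det G}=|x|^2+|y|^2+2\sqrt{|x|^2|y|^2-|x^*y|^2}.$$
Thus $xe_1^*\parallel ye_2^*$ if and only if $x\perp y$. The map $X\mapsto MXD$ sends these two matrices to positive multiples of $(Mx)e_1^*$ and $(My)e_2^*$, so $x\perp y$ implies $Mx\perp My$. Every nonzero vector is therefore an eigenvector of $M^*M$, and $M^*M$ is scalar.
\end{proof}

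It remains to recognize rank one from parallelism.

\begin{definition}
A matrix $A\in\bM_n$ is \emph{rigid} if the only $B\in\bM_n$ satisfying
\begin{equation}\label{perturb}
(A+\eps B)\parallel(A-\eps B)\qquad\hbox{for all sufficiently small }\eps>0
\end{equation}
are scalar multiples of $A$.
\end{definition}

The zero matrix is not rigid. If a linear bijection $T$ preserves parallel pairs and $(A,B)$ satisfies \eqref{perturb}, then so does $(T(A),T(B))$. When $T(A)$ is rigid this gives $T(B)\in\IF\,T(A)$, that is, $B\in\IF A$. Hence
\begin{equation}\label{pullback}
T^{-1}\hbox{ sends rigid matrices to rigid matrices.}
\end{equation}
In particular, the maps \eqref{standard} do not affect rigidity.

\begin{proposition}\label{rigid}
Let $A\in\bM_n$.
\begin{itemize}
\item[{\rm (a)}] If $A$ has rank one, then $A$ is rigid.
\item[{\rm (b)}] If $A$ is rigid and has rank at least two, then $\IF=\IR$, $k<n$, and $A$ is a positive multiple of an orthogonal matrix.
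\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $B$ satisfy \eqref{perturb}. Choose $\eps>0$ with $\eps\|B\|<\|A\|$, and $\mu$ with $|\mu|=1$, such that
$$X=A+\eps B\quad\hbox{and}\quad Y=\mu(A-\eps B)\quad\hbox{satisfy}\quad\|X+Y\|=\|X\|+\|Y\|.$$
Then $\mu\ne-1$, since otherwise $2\eps\|B\|=\|X\|+\|Y\|\ge 2\|A\|$. After multiplying all matrices on the left and right by fixed unitaries, we may assume that $X+Y$ is diagonal as in Lemma \ref{equality}. Let $P,Q$ be the psd matrices given there.

Now $P+\bar\mu Q$ is a submatrix of the rank-one matrix $X+\bar\mu Y=2A$, so it vanishes on $z^\perp$ for some nonzero $z\in\IF^k$. For $x\in z^\perp$ we get
$$x^*Px+\bar\mu\,x^*Qx=0.$$
The numbers $x^*Px$ and $x^*Qx$ are nonnegative, $|\mu|=1$ and $\mu\neq-1$, so both are zero. Being psd, $P$ and $Q$ then vanish on $z^\perp$, so they are multiples of $zz^*$.

Since $k\ge2$, we have $s_1(X)=s_1(P)$ and $s_2(X)=s_2(P)=0$. Thus $X$ has the same Frobenius norm as its submatrix $P$, which forces $X=P\oplus0_{n-k}$. Likewise $Y=Q\oplus0_{n-k}$. So $2A=X+\bar\mu Y$ and $2\eps B=X-\bar\mu Y$ are both multiples of $zz^*\oplus0_{n-k}$. As $A\ne0$, we get $B\in\IF A$.

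\smallskip
(b) We may assume $A=\diag(s_1,\dots,s_n)$ with $1=s_1\ge\dots\ge s_n\ge0$ and $s_2>0$. For small $\eps>0$,
\begin{align*}
\|A\pm\eps E_{11}\|&=\|A\|\pm\eps&&\hbox{if $k=n$, or if $k<n$ and $s_1>s_{k+1}$},\\
\|A\pm\eps E_{nn}\|&=\|A\|&&\hbox{if $s_k>s_n$}.
\end{align*}
In these cases \eqref{perturb} holds, with $\mu=1$, for $B=E_{11}$ or $B=E_{nn}$, and neither is a multiple of $A$. So rigidity forces $k<n$, $s_1=s_{k+1}$ and $s_k=s_n$. That is, $A=I_n$.

Finally, suppose $\IF=\IC$. Take $B=iI_k\oplus0_{n-k}$ and $\mu=(1+i\eps)/(1-i\eps)$. Both matrices $I_n\pm\eps B$ have norm $k|1+i\eps|$, while
$$(I_n+\eps B)+\mu(I_n-\eps B)=2(1+i\eps)I_k\oplus(1+\mu)I_{n-k}$$
has norm $2k|1+i\eps|$. So the nonscalar matrix $B$ satisfies \eqref{perturb}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
By Proposition \ref{rigid}, the rigid matrices in $\bM_n(\IC)$ are exactly those of rank one. Apply \eqref{pullback} and Lemma \ref{finish}.
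\end{proof}

\section{Results on real matrices}\label{section3}

The real theorem involves the exceptional isometry $\IL$ of the Ky-Fan $2$-norm on $\bM_4(\IR)$, discovered by Johnson, Laffey and Li \cite{JLL}. To define it, identify $\IR^4$ with the quaternions through the basis $1,\mathbf i,\mathbf j,\mathbf k$, and view a matrix $X\in\bM_4(\IR)$ as a real-linear map $z\mapsto X(z)$ of the quaternions. Then $\IL(X)$ is the map
$$z\mapsto\frac12\sum_{e\in\{1,\mathbf i,\mathbf j,\mathbf k\}}e\cdot X(z\bar e).$$
This is the map written as $\frac12(X+B_1XC_1+B_2XC_2+B_3XC_3)$ in \cite[Section 3]{KLPS}: the matrices $B_1,B_2,B_3$ there are left multiplication by $\mathbf i,\mathbf j,\mathbf k$, and $C_1,C_2,C_3$ are right multiplication by $-\mathbf i,-\mathbf j,-\mathbf k$.

\begin{theorem}\label{real}
Let $1<k\le n$, and let $T$ be a linear bijection of $\bM_n(\IR)$ preserving parallel pairs for the Ky-Fan $k$-norm. Then either $T$ has one of the forms \eqref{standard}, or $(k,n)=(2,4)$ and $T$ is given by
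$$X\mapsto\gamma P\,\IL(UXV)\qquad\hbox{or}\qquad X\mapsto\gamma P\,\IL(UX^tV)$$
with $\gamma>0$ and $P,U,V$ orthogonal. In every case $T$ is a positive multiple of an isometry.
\end{theorem}

As in Corollary \ref{cor}, the theorem covers linear bijections preserving equality in the triangle inequality. For the proof, let $\cR$ be the set of rank-one matrices in $\bM_n(\IR)$, and put
$$\cO_\pm=\{aU: a>0,\ U^tU=I_n,\ \det U=\pm1\}.$$
For $k<n$ we will show that $T$ permutes these three sets. An argument of this kind is carried out inside a cone in \cite[Proposition 3.5]{KLPS}, and the same matrices occur, as multiples of extreme points of the unit ball, in the study of isometries \cite{GM,JLL}.

\begin{lemma}\label{realrigid}
If $1<k<n$, the set of rigid matrices in $\bM_n(\IR)$ is $\cR\cup\cO_+\cup\cO_-$.
\end{lemma}

\begin{proof}
By Proposition \ref{rigid}, we only have to show that $I_n$ is rigid. Suppose $X=I_n+\eps B$ and $Y=I_n-\eps B$ are parallel, where $\eps>0$ and $\eps\|B\|<\|I_n\|$. As before $\mu=-1$ is impossible, so $\|X+Y\|=\|X\|+\|Y\|$. For every orthogonal $W$, Lemma \ref{equality} applies to $W^tXW$ and $W^tYW$, whose sum is $2I_n$. Thus the leading $k\times k$ submatrix of $W^tXW$ is symmetric and has trace $\|X\|$.

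Letting $W$ run over the permutation matrices and using $k\ge2$, we see that $X$ is symmetric. Letting $W$ diagonalize $X$, we see that any $k$ of its $n$ eigenvalues add up to $\|X\|$. Since $k<n$, the eigenvalues are all equal. So $X$, and hence $B$, is scalar.
\end{proof}

\begin{proposition}\label{permutes}
Let $1<k<n$ and let $T$ be as in Theorem \ref{real}. Then $T$ permutes the sets $\cR,\cO_+,\cO_-$, and $T(\cR)=\cR$ if $(k,n)\ne(2,4)$.
\end{proposition}

\begin{proof}
Let $\cZ=\cR\cup\cO_+\cup\cO_-\cup\{0\}$. By \eqref{pullback} and Lemma \ref{realrigid}, $T^{-1}(\cZ)\subseteq\cZ$. A standard argument (compare \cite{Dixon}) turns this into an equality. Let $\cQ$ be the finite-dimensional space of quartic forms on $\bM_n(\IR)$ that vanish on $\cZ$. Their common zero set is exactly $\cZ$, because $\cQ$ contains the product of each $2\times2$ minor of $X$ with each entry of $nX^tX-\tr(X^tX)I_n$. The linear map $h\mapsto h\circ T^{-1}$ sends $\cQ$ injectively into itself, hence onto itself. So $h\circ T\in\cQ$ for all $h\in\cQ$, which gives $T(\cZ)\subseteq\cZ$. Thus $T(\cZ)=\cZ$.

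The sets $\cR,\cO_+,\cO_-$ are connected, and the continuous function $\det X/s_1(X)^n$ takes the values $0,1,-1$ on them. They are therefore the components of $\cZ\setminus\{0\}$, and $T$ permutes them. They are also smooth manifolds, with
$$\dim\cO_\pm-\dim\cR=\Bigl(1+\frac{n(n-1)}2\Bigr)-(2n-1)=\frac{(n-1)(n-4)}2 .$$
So $T(\cR)=\cR$ if $n\ne4$.

It remains to rule out $T(\cR)=\cO_\pm$ when $(k,n)=(3,4)$. In that case, since $E_{11}\parallel E_{22}$, there is a sign $\mu$ such that $X=T(E_{11})$ and $Y=T(\mu E_{22})$ satisfy $\|X+Y\|=\|X\|+\|Y\|$. Here $X=aU$ and $Y=bV$, with $a,b>0$ and orthogonal $U,V$ of equal determinant. Multiply on the left and right by orthogonal matrices so that Lemma \ref{equality} applies. Then $U$ and $V$ both have leading submatrix $I_3$, and their determinants are still equal. Hence $U=V$, contrary to the injectivity of $T$.
\end{proof}

The properties of $\IL$ that we need are due to \cite{JLL}. We include a quick verification.

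\begin{lemma}\label{L}
The map $\IL$ is an involution, interchanges $\cR$ and $\cO_+$, and is an isometry for the Ky-Fan $2$-norm on $\bM_4(\IR)$.
\end{lemma}

\begin{proof}
By the quaternionic description of the orthogonal group of $\IR^4$, the norm-one elements of $\cR$, $\cO_+$ and $\cO_-$ are, respectively, the maps
$$R_{a,b}(z)=\re(az)\,b,\qquad U_{a,b}(z)=\tfrac12azb,\qquad V_{a,b}(z)=\tfrac12a\bar zb,$$
where $a,b$ are unit quaternions. The identities
$$\sum_e\re(w\bar e)\,e=w,\qquad\sum_e ew\bar e=4\re w,\qquad\sum_e ewe=-2\bar w$$
give, in turn, $\IL(R_{a,b})=U_{a,b}$, $\IL(U_{a,b})=R_{a,b}$ and $\IL(V_{a,b})=V_{-\bar a,b}$. So $\IL$ interchanges $\cR$ and $\cO_+$ and preserves the norm on $\cR\cup\cO_+\cup\cO_-$. It is an involution because the $R_{a,b}$ span $\bM_4(\IR)$.

If $X$ has singular values $s_1\ge\dots\ge s_4$, then up to orthogonal factors it is the sum of $(s_1-s_2)E_{11}$ and a convex combination of the four matrices $s_2\diag(1,1,\pm1,\pm1)$. Hence $\|\IL(X)\|\le(s_1-s_2)+2s_2=\|X\|$. Since $\IL$ is an involution, equality holds.
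\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
If $k=n$, the rigid matrices are those of rank one by Proposition \ref{rigid}, and we conclude by \eqref{pullback} and Lemma \ref{finish}. If $k<n$ and $T(\cR)=\cR$, Lemma \ref{finish} applies again. Otherwise, by Proposition \ref{permutes}, $(k,n)=(2,4)$ and $P^tT(\cR)=\cO_+$ for some orthogonal $P$. By Lemma \ref{L}, the linear bijection $\hat T(X)=\IL(P^tT(X))$ preserves parallel pairs and maps $\cR$ onto $\cR$. So $\hat T$ has one of the forms \eqref{standard} by Lemma \ref{finish}, and $T(X)=P\,\IL(\hat T(X))$ is as claimed.
\end{proof}

\section{Final remarks}\label{section4}

\begin{enumerate}
\item It is suggested in \cite[Section 4]{KLPS} that the result should extend to rectangular matrices. The proof above confirms this: \emph{if $1<k\le m<n$, every linear bijection of the real or complex $m\times n$ matrices preserving parallel pairs for the Ky-Fan $k$-norm has the form $X\mapsto\gamma UXV$, with $\gamma>0$ and $U,V$ unitary.}

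Indeed, pad the diagonal matrices of Section \ref{section2} with zero columns. Lemmas \ref{equality} and \ref{finish} and Proposition \ref{rigid}(a) keep their proofs, and the transposed form does not arise. The proof of Proposition \ref{rigid}(b), with $m$ in place of $n$, shows that a rigid matrix of rank at least two can exist only if $\IF=\IR$ and $k<m$, and that it lies in
$$\cO=\{aW:a>0,\ WW^t=I_m\}.$$
This settles every case except $\IF=\IR$, $k<m$. In that case $[\,I_m\ 0\,]$ is rigid. To see this, run the proof of Lemma \ref{realrigid} with $W^tX(W\oplus I_{n-m})$ in place of $W^tXW$. It gives $X=[\,aI_m\ X_2\,]$, and $a=s_1(X)$ by Lemma \ref{equality}, so $X_2=0$. Thus the rigid matrices form the set $\cR\cup\cO$, where $\cR$ again denotes the rank-one matrices. Both parts are connected, since $m<n$, and the function $s_m/s_1$ separates them. The proof of Proposition \ref{permutes}, using $mXX^t-\tr(XX^t)I_m$, shows that $T$ permutes them. Since $n>m\ge3$,
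\begin{align*}
\dim\cO-\dim\cR&=\Bigl(1+mn-\frac{m(m+1)}2\Bigr)-(m+n-1)\\
&=\frac{(m-1)(2n-m-4)}2>0.
\end{align*}
Hence $T(\cR)=\cR$, and Lemma \ref{finish} applies.

\item Isometries preserve parallel pairs. So for $k>1$ the argument also reproves the classification of the linear isometries of the Ky-Fan $k$-norm \cite{GM,JLL}.

\item The hypothesis $k>1$ is essential to the method. For the spectral norm $E_{11}$ is not rigid, as $B=E_{22}$ shows. On the other hand, \eqref{pullback} holds in every normed space, so it may be useful to determine the rigid matrices for other unitarily invariant norms.
\end{enumerate}

\end{document}
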